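# Approximate profile maximum likelihood by the EM algorithm: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charikar, Shiragur and Sidford proved that an approximate profile maximum likelihood distribution can be computed in nearly linear time, with a two-parameter trade-off between accuracy and time. We give a short, self-contained proof of the whole trade-off, with better bounds. The algorithm runs the EM iteration for a Poisson mixture and rounds down. The analysis uses only the inequalities of Markov, Hölder and Stirling.

## 1. Introduction

The *profile* of a sample is the sequence $\phi=(\phi_j)_{j\ge1}$, where $\phi_j$ is the number of symbols that occur exactly $j$ times. Fix a profile of length $n=\sum_j j\phi_j\ge2$, given as the list of the $k$ pairs $(j,\phi_j)$ with $\phi_j>0$. Note that $k^2<2n$.

Let $P(p)$ be the probability that $n$ independent draws from a distribution $p$ have profile $\phi$. *Profile maximum likelihood* (PML) [1] is the problem of maximizing $P$. Define
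$$\operatorname{loss}(q)=\sup_p\,\log\frac{P(p)}{P(q)},$$
where $p$ ranges over all finitely supported distributions. So $q$ is an $e^{-\ell}$-approximate PML distribution exactly when its loss is at most $\ell$.

As in [2], the alphabet size is not prescribed, and the output is an unlabelled distribution, listed as (probability, multiplicity) pairs. Time counts arithmetic operations on reals, including $\exp$, $\log$ and floor.

The main theorem of Charikar, Shiragur and Sidford is the following.

**Theorem 1** ([2, Theorem 3.1]). *For any $1/\mathrm{poly}(n)<\epsilon_1,\epsilon_2<1$, one can compute a distribution with loss*
$$O\Big(\epsilon_1n+\epsilon_2n\log n+\frac{\log^3n}{\epsilon_1\epsilon_2}\Big)
\quad\text{in time}\quad
O\Big(k+\Big(\frac1{\epsilon_1\epsilon_2^2}+\frac1{\epsilon_2^3}\Big)\log^{O(1)}\frac1{\epsilon_1\epsilon_2}\Big).$$

In particular, loss $\widetilde O(n^{2/3})$ is achievable in time $\widetilde O(n)$.

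### Previous results

The proof in [2] first removes tiny probabilities and discretizes both probabilities and frequencies. It then passes to an entropic convex program over matrices and rounds the solution. The program is solved by the Lee–Sidford–Wong cutting plane method, which requires a purpose-built oracle and eigenvalue estimates.

Anari, Charikar, Shiragur and Sidford used Bethe and Sinkhorn permanents to obtain loss $O(\sqrt n\log n)$ in time $\widetilde O(n^{3/2})$ [3]. They also obtained loss $O(k\log n)$ in polynomial time [4]. Charikar, Jiang, Shiragur and Sidford [5] simplified the rounding in [4]. All three papers build on the convex program of [2] and its solver.

### What is new

We prove the following stronger statement from first principles.

**Theorem 2.** *For every integer $L\ge3$, the deterministic algorithm of Section 2 has loss*
$$O\Big(\frac{n\log L}{L}+L^{3/2}\log L\,\log(nL)\Big)$$
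*and runs in time $O(k+L^{5/2}\log L)$.*

**Theorem 2 implies Theorem 1.** Put $\epsilon=\max(\epsilon_1,\epsilon_2)$ and $L=\lceil3\epsilon^{-1.1}\rceil$. Since $\log L=O(\epsilon^{-0.1})$, the loss is $O(\epsilon n+\epsilon^{-2}\log n)$ and the time is $O(k+\epsilon^{-3})$. Now use $\epsilon\le\epsilon_1+\epsilon_2$, $\epsilon^{-2}\le1/(\epsilon_1\epsilon_2)$ and $\epsilon^{-3}\le\epsilon_2^{-3}$. ∎

The proof of Theorem 2 occupies Sections 2 and 3. It needs no minimum-probability lemma, frequency discretization, permanent inequality or convex programming solver. The main observation is that the ratios "observed over predicted" computed by EM can be averaged into a Chernoff bound on the likelihood of *every* distribution. The same ratios give a nearly matching lower bound for the rounded iterate.

Section 4 is not needed for Theorems 1 and 2. It shows that two small changes give loss $O(\sqrt n\log^{5/4}n)$ in deterministic time $O(n)$, and loss $O(\sqrt n)$ in randomized time $\widetilde O(n)$. To my knowledge both bounds are new. The separate multidimensional extension in [2] is not treated here.

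### Borrowed ideas

- Han, Niles-Weed, Shen and Wu [6, Appendix D.1] observed that fitting a Poisson mixture is a convex relaxation of PML. The zero-truncated mixture likelihood used here is classical in species estimation; see [7].
- The iteration is the EM or Richardson–Lucy update, also studied by Cover [8]. Its convergence rate is analysed by Zhao [9]. Our averaging and telescoping step is in the style of Cohen, Cousins, Lee and Yang [10].
- From [2] we keep a geometric grid, and the idea of rounding a table down and giving the leftover symbols new probabilities.
- Poissonization and the use of empirical probabilities for frequent symbols are standard.

## 2. The algorithm

Write $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$, with $0^0=1$. As a function of $\lambda$, it increases on $[0,j]$ and decreases on $[j,\infty)$. We use two estimates:
$$e^s\le1+s+s^2\qquad(|s|\le1),\tag{1}$$
$$\pi_{\lfloor y\rfloor}(y)\ge e^{-2}(1+y)^{-1/2}\qquad(y\ge0).\tag{2}$$
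For (2), put $x=\lfloor y\rfloor$, note that $\pi_x(y)\ge e^{-1}\pi_x(x)$, and use Stirling's bound $x!\le e\sqrt{x+1}\,(x/e)^x$.

**Poissonization.** Let $\Lambda=(\lambda_i)$ be a finite list of nonnegative *rates* with sum $|\Lambda|>0$. Give symbol $i$ an independent count $N_i\sim\mathrm{Poisson}(\lambda_i)$. Let $Q(\Lambda)$ be the probability that these counts have profile $\phi$.

Given their sum, the counts are multinomial, so $Q(\Lambda)=\pi_n(|\Lambda|)\,P(\Lambda/|\Lambda|)$. Since $\pi_n(|\Lambda|)\le\pi_n(n)$,
$$\operatorname{loss}(\Lambda/|\Lambda|)\le\sup_p\,\log\frac{Q(np)}{Q(\Lambda)}.\tag{3}$$
It therefore suffices to make $Q(\Lambda)$ large, with no constraint on $|\Lambda|$.

**Notation.** Put
$$J=\{1\le j\le L:\phi_j>0\},\qquad K=\sum_{j\in J}\phi_j\le n,$$
$$R=\big\{e^{u/\sqrt L}:u\in\mathbb Z,\ |u|\le\lceil\sqrt L\log L\rceil\big\},\qquad m=|R|=O(\sqrt L\log L).$$
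Then $L\le\max R\le2L$ and $\min R=1/\max R$. For $r\in R$, let $c_r=1-e^{-r}$ be the probability that a symbol of rate $r$ is seen. We have $c_r\ge r/(1+r)\ge1/(3L)$. For $z\in\mathbb R_{>0}^J$, put
$$V(z)=\prod_{j\in J}z_j^{-\phi_j}.$$

In the algorithm, $w_r$ is a fractional number of symbols of rate $r$. The ratio $z_j$ is the observed number of symbols with count $j$, divided by the number that $w$ predicts.

> **Step 1 (EM).** Start from $w_r^0=K/(mc_r)$. For $t=0,\dots,L-1$, compute for all $j\in J$ and $r\in R$
> $$z_j^t=\frac{\phi_j}{\sum_{r\in R} w_r^t\,\pi_j(r)},\qquad g_r^t=\frac1{c_r}\sum_{j\in J}z_j^t\,\pi_j(r),\qquad w_r^{t+1}=g_r^t\,w_r^t.$$
> Let $(w,z)$ be the pair $(w^t,z^t)$, $t<L$, with the largest $V(z^t)$.
>
> **Step 2 (round down).** Put $z_0=1$. For $r\in R$ and $j\in J\cup\{0\}$, let
> $$y_{rj}=w_r\,\pi_j(r)\,z_j,\qquad x_{rj}=\lfloor y_{rj}\rfloor.$$
> Put $x_{rj}=0$ for all other $j$. Let $\Lambda$ consist of
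> - $\nu_r=\sum_{j\ge0}x_{rj}$ symbols of rate $r$, for each $r\in R$, and
> - $d_j=\phi_j-\sum_r x_{rj}$ *leftover* symbols of rate $j$, for each $j\ge1$.
>
> Output $\Lambda/|\Lambda|$.

For $j\in J$ we have $\sum_r y_{rj}=\phi_j$, so $d_j\ge0$. For $j>L$ we have $d_j=\phi_j$. Every iterate satisfies
$$\sum_r c_rw_r^t=K.\tag{4}$$
This is clear for $t=0$, and $\sum_r c_rw_r^{t+1}=\sum_{j\in J}z_j^t\sum_r w_r^t\pi_j(r)=\sum_{j\in J}\phi_j$.

## 3. Proof of Theorem 2

Call $\zeta\in\mathbb R_{>0}^J$ a *certificate* if
$$\sum_{j\in J}\zeta_j\,\pi_j(r)\le c_r\qquad\text{for all }r\in R.$$

**Lemma 1 (a certificate bounds every likelihood).** *If $\zeta$ is a certificate, then $Q(np)\le e^{2n/L}\,V(\zeta)$ for every distribution $p$.*

*Proof.* Let $G(\lambda)=1+\sum_{j\in J}\zeta_j\lambda^j/j!$. The hypothesis says that $G(r)\le e^r$ for $r\in R$. We claim that $G(\lambda)\le e^{(1+1/L)\lambda}$ for all $\lambda\ge0$. There are three cases.

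- Let $\lambda\le r=\min R$. Convexity of $G$ and (1) give $G(\lambda)\le1+\lambda(e^r-1)/r\le1+(1+1/L)\lambda$.
- Let $\lambda$ lie between consecutive grid points $\lambda e^a$ and $\lambda e^b$, so that $a^2,b^2\le1/L$. Choose $\theta\in[0,1]$ with $\theta a+(1-\theta)b=0$. Hölder's inequality and (1) give
$$G(\lambda)\le G(\lambda e^a)^\theta\,G(\lambda e^b)^{1-\theta}\le e^{\lambda(\theta e^a+(1-\theta)e^b)}\le e^{(1+1/L)\lambda}.$$
- Let $\lambda\ge\max R$. The function $e^{-\lambda}G(\lambda)=\pi_0(\lambda)+\sum_{j\in J}\zeta_j\pi_j(\lambda)$ decreases on $[L,\infty)$, so its value at $\lambda$ is at most $1$.

Now define $f(j)=\zeta_j$ for $j\in J$, $f(j)=1$ for $j=0$ and for $j>L$, and $f(j)=0$ otherwise. If $N\sim\mathrm{Poisson}(\lambda)$, the claim and Markov's inequality give
$$\mathbb E f(N)=e^{-\lambda}G(\lambda)+\Pr(N>L)\le e^{\lambda/L}+\lambda/L\le e^{2\lambda/L}.$$
Take independent $N_i\sim\mathrm{Poisson}(np_i)$. Whenever their profile is $\phi$, the product $\prod_i f(N_i)$ equals $1/V(\zeta)$. Hence
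$$\frac{Q(np)}{V(\zeta)}\le\prod_i\mathbb E f(N_i)\le e^{2n/L}.\qquad∎$$

**Lemma 2 (EM finds a certificate).** *For every distribution $p$, we have $Q(np)\le(e^2m)^{n/L}\,V(z)$.*

*Proof.* If $J$ is empty, apply Lemma 1 to the empty vector. Otherwise let $\bar z_j=\prod_{t<L}(z_j^t)^{1/L}$. By Hölder's inequality, for each $r\in R$,
$$\frac1{c_r}\sum_{j\in J}\bar z_j\,\pi_j(r)\le\prod_{t<L}(g_r^t)^{1/L}=\Big(\frac{w_r^L}{w_r^0}\Big)^{1/L}\le m^{1/L}.\tag{5}$$
The last step holds because (4) gives $w_r^L\le K/c_r=mw_r^0$. So $\zeta=m^{-1/L}\bar z$ is a certificate, and
$$V(\zeta)=m^{K/L}\prod_{t<L}V(z^t)^{1/L}\le m^{n/L}\,V(z).$$
Apply Lemma 1. ∎

**Lemma 3 (rounding).** *If $M$ is the number of nonzero entries $y_{rj}$, then*
$$\log Q(\Lambda)\ge\log V(z)-O\Big(M\log(nL)+\frac{n\log L}{L}\Big).$$

*Proof.* Suppose that, for all $r$ and $j$, exactly $x_{rj}$ of the $\nu_r$ symbols of rate $r$ have count $j$. Suppose also that every leftover symbol has count equal to its rate. Then the profile is $\phi$, so
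$$Q(\Lambda)\ge\prod_r\Big(\nu_r!\prod_{j\in J\cup\{0\}}\frac{\pi_j(r)^{x_{rj}}}{x_{rj}!}\Big)\prod_{j\ge1}\pi_j(j)^{d_j}.$$
Since $\pi_{\nu_r}(w_r)\le1$, we have $\nu_r!\ge e^{-w_r}w_r^{\nu_r}$. The bracket is therefore at least
$$e^{-w_r}\prod_{j\in J\cup\{0\}}\frac{(y_{rj}/z_j)^{x_{rj}}}{x_{rj}!}.$$
By (4), $\sum_r w_r=K+\sum_r w_re^{-r}=\sum_{r,j}y_{rj}$. Multiplying over $r$ and using $\sum_r x_{rj}=\phi_j-d_j$ for $j\in J$ gives
$$Q(\Lambda)\ge V(z)\cdot\prod_{r,j}\pi_{x_{rj}}(y_{rj})\cdot\prod_{j\in J}\big(z_j\pi_j(j)\big)^{d_j}\cdot\prod_{j>L}\pi_j(j)^{\phi_j}.$$
We bound the three products using (2).

- The first has at most $M$ factors different from $1$. By (4), $y_{rj}\le\sum_{r'} w_{r'}\le3Ln$, so each factor is at least $(nL)^{-O(1)}$.
- The second has total exponent $\sum_{j\in J}d_j\le M$, since each floor loses less than $1$. For $j\in J$ we have $\pi_j(r)\le c_r$, so (4) gives $z_j\ge1/n$. Thus $z_j\pi_j(j)\ge(nL)^{-O(1)}$.
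- For $j>L$ we have $-\log\pi_j(j)=O(\log j)=O(j\log L/L)$. Since $\sum_j j\phi_j=n$, the third product is at least $e^{-O(n\log L/L)}$. ∎

**Proof of Theorem 2.** The loss bound follows from (3) and Lemmas 2 and 3, because $\log m=O(\log L)$ and $M\le m(L+1)=O(L^{3/2}\log L)$.

The values $\pi_j(r)$, $j\le L$, take $O(mL)$ operations by the recurrence $\pi_j(r)=\pi_{j-1}(r)\,r/j$. Each of the $L$ iterations takes $O(mL)$ operations, including the evaluation of $\log V(z^t)$. Reading the input, Step 2 and writing the output take $O(k+mL)$. The total is $O(k+mL^2)=O(k+L^{5/2}\log L)$. ∎

This completes the proof of Theorem 1.

## 4. Two refinements

**Theorem 3.**

(a) *A distribution with loss $O(\sqrt n\log^{5/4}n)$ can be computed deterministically in time $O(n)$.*

(b) *For every integer $L\ge3$ there is a randomized algorithm with expected time $O(n\log L+L^2\sqrt{\log L})$ and the following guarantee. For every $\delta\in(0,1)$, with probability at least $1-\delta$, its loss is at most*
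$$O\Big(\frac{n\log L}{L}+k\log\frac{en}{k^2}\Big)+\log\frac1\delta.$$

We have $k\log(en/k^2)=O(\sqrt n)$. So $L\asymp\sqrt n\log n$ in (b) gives loss $O(\sqrt n)$ with probability at least $1-e^{-\sqrt n}$, in expected time $O(n\log^{5/2}n)$. Taking $L\asymp n\log n$ and $\delta=1/n$ recovers the loss $O(k\log n)$ of [4, 5].

### Proof of (a): discard negligible entries

For $j\in J$, let $a_{rj}=\pi_j(r)$ if $\pi_j(r)\ge L^{-8}$, and let $a_{rj}=0$ otherwise. Run the algorithm with $a_{rj}$ in place of $\pi_j(r)$ for $j\in J$. Leave $c_r$ and $\pi_0(r)$ unchanged.

*Few entries remain.* From $j!\ge(j/e)^j$ and $\log(r/j)\le2(\sqrt{r/j}-1)$ we get
$$\pi_j(r)\le e^{-(\sqrt j-\sqrt r)^2}.$$
So row $r$ keeps $O(\sqrt{r\log L}+\log L)$ entries. The geometric series $\sum_{r\in R}\sqrt r$ is $O(L)$, so $O(L\sqrt{\log L})$ entries remain in total. Hence $M=O(L\sqrt{\log L})$, and the time is $O(k+L^2\sqrt{\log L})$.

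*Every column keeps a large entry.* For $j\in J$, choose $r=je^s\in R$ with $s^2\le1/L$. By (1) and (2),
$$\pi_j(r)=\pi_j(j)\,e^{-j(e^s-1-s)}\ge e^{-3}(1+L)^{-1/2}\ge L^{-4}.\tag{6}$$
A row with a nonzero entry keeps a positive weight, so the iteration is well defined.

*The analysis still applies.* The proofs of (4) and (5) hold with $a_{rj}$ in place of $\pi_j(r)$. The proof of Lemma 3 holds because $a_{rj}\le\pi_j(r)$.

By (5), $\zeta=m^{-1/L}\bar z$ satisfies $\sum_j\zeta_ja_{rj}\le c_r\le1$ for all $r$. Then (6) gives $\zeta_j\le L^4$. Therefore
$$\sum_{j\in J}\zeta_j\pi_j(r)\le c_r+L\cdot L^4\cdot L^{-8}\le(1+1/L)\,c_r.$$
So $\zeta/(1+1/L)$ is a certificate, and Lemma 1 gives
$$Q(np)\le(e^3m)^{n/L}\,V(z)\qquad\text{for every }p.\tag{7}$$
By (3), (7) and Lemma 3, the loss is $O\big(n\log L/L+L\sqrt{\log L}\,\log(nL)\big)$. Take $L\asymp\sqrt n/\log^{1/4}n$. ∎

### Proof of (b): sample instead of rounding

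Compute $(w,z)$ as in (a), with the given $L$. Put $\mu_j=\sum_r w_r\pi_j(r)$. Then $\mu_j\ge\phi_j/z_j$ for $j\in J$, and $\sum_{j\ge1}\mu_j=K$ by (4).

Consider the following experiment. Independently for each $r$, create $\nu_r\sim\mathrm{Poisson}(w_r)$ symbols of rate $r$, and draw their counts. Let $X_{rj}$ be the number with rate $r$ and count $j$. By Poisson splitting, the $X_{rj}$ are independent Poisson variables with means $w_r\pi_j(r)$.

Let $A$ be the event that the resulting profile agrees with $\phi$ on $J$ and vanishes elsewhere. Then
$$\Pr(A)=e^{-K}\prod_{j\in J}\frac{\mu_j^{\phi_j}}{\phi_j!}\ge V(z)\prod_{j\in J}\pi_{\phi_j}(\phi_j)\ge V(z)\,e^{-O(k\log(en/k^2))}.\tag{8}$$
The last step uses (2), $k^2<2n$, and the bound
$$\prod_{j:\,\phi_j>0}\phi_j\le\frac{(n/k)^k}{k!}\le\Big(\frac{en}{k^2}\Big)^k,$$
which follows from the AM–GM inequality for the $k$ numbers $j\phi_j$.

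*The algorithm.* Draw $\nu=(\nu_r)$ from its conditional law given $A$. Let $\Lambda$ consist of $\nu_r$ symbols of each rate $r\in R$ and $\phi_j$ symbols of each rate $j>L$. Output $\Lambda/|\Lambda|$.

*Time.* Given $A$, the columns of $X$ remain independent. Column $0$ has independent $\mathrm{Poisson}(w_re^{-r})$ entries. Column $j\in J$ is multinomial, with $\phi_j$ trials and probabilities $w_r\pi_j(r)/\mu_j$. The other columns vanish.

So sampling the row sums $\nu_r$ takes $O(mL)$ preprocessing, $K$ binary searches and $m$ Poisson draws. A Poisson variable of any mean can be drawn in constant expected time [11, Chapter X]. This gives the time bound.

*Loss.* By Bayes' rule,
$$\frac{\Pr(A)}{\Pr(A\mid\nu)}=\frac{\Pr(\nu)}{\Pr(\nu\mid A)}.$$
The right side has expectation at most $1$ when $\nu$ is drawn from $\Pr(\cdot\mid A)$. By Markov's inequality, $\Pr(A\mid\nu)\ge\delta\Pr(A)$ with probability at least $1-\delta$. On that event, the last estimate in the proof of Lemma 3 gives
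$$Q(\Lambda)\ge\Pr(A\mid\nu)\prod_{j>L}\pi_j(j)^{\phi_j}\ge\delta\,\Pr(A)\,e^{-O(n\log L/L)}.$$
Combine this with (3), (7) and (8). ∎

## References

1. A. Orlitsky, Sajama, N. P. Santhanam, K. Viswanathan, J. Zhang. Algorithms for modeling distributions over large alphabets. ISIT 2004.
2. M. Charikar, K. Shiragur, A. Sidford. Efficient profile maximum likelihood for universal symmetric property estimation. STOC 2019. arXiv:1905.08448.
3. N. Anari, M. Charikar, K. Shiragur, A. Sidford. The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood. COLT 2021. arXiv:2004.02425.
4. N. Anari, M. Charikar, K. Shiragur, A. Sidford. Instance based approximations to profile maximum likelihood. NeurIPS 2020. arXiv:2011.02761.
5. M. Charikar, Z. Jiang, K. Shiragur, A. Sidford. On the efficient implementation of high accuracy optimality of profile maximum likelihood. NeurIPS 2022. arXiv:2210.06728.
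6. Y. Han, J. Niles-Weed, Y. Shen, Y. Wu. Besting Good–Turing: optimality of non-parametric maximum likelihood for distribution estimation. arXiv:2509.07355.
7. J.-P. Z. Wang, B. G. Lindsay. A penalized nonparametric maximum likelihood approach to species richness estimation. *J. Amer. Statist. Assoc.* 100 (2005).
8. T. M. Cover. An algorithm for maximizing expected log investment return. *IEEE Trans. Inform. Theory* 30 (1984).
9. R. Zhao. Convergence rate analysis of the multiplicative gradient method for PET-type problems. arXiv:2109.05601.
10. M. B. Cohen, B. Cousins, Y. T. Lee, X. Yang. A near-optimal algorithm for approximating the John ellipsoid. COLT 2019. arXiv:1905.11580.
11. L. Devroye. *Non-Uniform Random Variate Generation.* Springer, 1986.
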